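\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{\partial\Omega}
\newcommand{\h}{\mathcal{H}}
\newcommand{\jaco}{\mathcal{J}}
\newcommand{\Ge}{\mathcal{G}_\eps}
\newcommand{\eee}{E_{\eps,\eta}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} {\it #2}}

\title{A short proof of the $\Gamma$-expansion in a two-dimensional Ginzburg-Landau model for boundary vortices}
\author{Claude}
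\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ignat and Kurzke obtained the second order $\Gamma$-expansion of a Ginzburg-Landau energy with weak tangential anchoring, in a regime where all vortices lie on the boundary. We give a short proof of their theorems that rests on two observations. First, solving one linear Neumann problem at a well chosen scale turns a map into an $\Ss^1$-valued map, at an energy cost $o(1)$. Second, a completion of squares in the boundary layer gives compactness, the single multiplicity of the vortices and the sharp lower bound. One assertion of the original statement, the local energy bound, fails when the radius and the small parameter vary independently. We give a counterexample and prove the bound, with the same uniformity, for disks whose centres converge to the vortices.

\medskip
\noindent{\it AMS classification:} Primary: 35Q56, Secondary: 35B25, 49J45

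\noindent{\it Keywords:} boundary vortices, $\Gamma$-convergence, calibration, global Jacobian, renormalised energy
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Om\subset\R^2\simeq\mathbb C$ be a bounded, simply connected $C^{1,1}$ domain with outer unit normal $\nu$, unit tangent $\tau=i\nu$ and boundary curvature $\ka$. We study the energy
\[
\eee(u)=\int_\Om|\nabla u|^2\,dx+\frac1{\eta^2}\int_\Om(1-|u|^2)^2\,dx+\frac1{2\pi\eps}\int_{\dOm}(u\cdot\nu)^2\,d\h^1,\qquad u\in H^1(\Om;\R^2),
\]
when $\eps\to0$ and $\eta=\eta(\eps)\to0$ satisfy
\begin{equation}\label{regime}
|\log\eps|\ll|\log\eta|.
\end{equation}
This functional describes thin ferromagnetic films \cite{Moser,IK2}. Its expansion by $\Gamma$-convergence at the second order is due to Ignat-Kurzke \cite{IK}, and later work on micromagnetics builds on that result \cite{IK2,IL,AK}. The proof in \cite{IK} has two parts. We keep this division and replace the argument in each part.

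\medskip
\noindent{\bf Removing the interior vortices}. An interior vortex costs about $2\pi|\log\eta|$, so a map of energy $O(|\log\eps|)$ should be close to an $\Ss^1$-valued map. In \cite{IK}, following Ignat-Otto \cite{IO}, such a map is built by choosing a grid and minimising the Ginzburg-Landau energy in every cell. The modulus of these minimisers is controlled by a uniform estimate from the separate paper \cite{IKL}. We use instead the resolvent $v=(1-t\Delta)^{-1}\bar u$ of the Neumann Laplacian, where $\bar u$ is the truncation of $u$. There are about $|\log\eta|$ scales $t$ to choose from, so one of them carries only $o(1)$ of the energy. At that scale $|v|$ is uniformly close to $1$, and passing to $v/|v|$ costs $o(1)$.

\medskip
\noindent{\bf The energy of the boundary vortices}. For $\Ss^1$-valued maps one obtains the functional of Kohn-Slastikov \cite{KS}. Kurzke studied its first order $\Gamma$-limit \cite{K1}, after Alberti-Bouchitt\'e-Seppecher \cite{ABS}, and its minimisers \cite{K2}. The analysis in \cite{IK} passes by conformal maps to a nonlocal energy on an interval. It then uses rearrangement, the Moser-Trudinger inequality, Young measures, a co-area argument, a comparison argument, and the minimality of the Peierls solution proved by Cabr\'e and Sol\`a-Morales \cite{CS}. For general double-well potentials without the forcing by $\tau$, Cabr\'e-C\'onsul-Kurzke \cite{CCK} recently obtained the sharp lower bound through constrained minimisers, blow-up and a classification of solutions in the half-plane.

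We derive all lower bounds from one pointwise identity. For a real function $\psi(s,y)$, $y>0$, and $\beta=2\pi\eps$,
\begin{equation}\label{key}
|\nabla\psi|^2=\Big(|\partial_s\psi|-\frac{\sin^2\psi}{y+\beta}\Big)^2+\Big(\partial_y\psi-\frac{\sin\psi\cos\psi}{y+\beta}\Big)^2+\frac{2\sin^2\psi\,|\partial_s\psi|}{y+\beta}+\partial_y\Big(\frac{\sin^2\psi}{y+\beta}\Big).
\end{equation}
Here $s$ will be the arc length, $y$ the distance to $\dOm$, and $\psi$ the angle between $u$ and $\tau$. After integration, the last term cancels the anchoring energy exactly. The term before it is a total variation along the curves parallel to $\dOm$.

Both squares vanish on the Peierls solutions $\arg(s-\sigma+i(y+\beta))$, $\sigma\in\R$. Thus \eqref{key} is an explicit Weierstrass formula for this field of extremals; see Cabr\'e-Erneta-Felipe-Navarro \cite{CEF} for such calibrations in boundary reaction problems. We use the total variation as in the Modica-Mortola argument \cite{MM}. We are not aware of an earlier use of \eqref{key} for $\Gamma$-convergence. Unlike the method of \cite{CCK}, it depends on the particular potential $\sin^2$.

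\medskip
\noindent{\bf Notation}. The parameter $\eps$ runs through a sequence or through an interval, and bounds on families are meant for small $\eps$. Constants $C$ never depend on $\eps$. We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$ and set $\Om_H=\{x\in\Om:\dist(x,\dOm)>H\}$.

Apart from basic facts on Sobolev and $BV$ functions, we use only the following linear estimates in a bounded $C^{1,1}$ domain of the plane.
\begin{itemize}
\item[(A)] (Traces and interpolation, \cite{AF,Gri,Nir}.) For $1\le p<\infty$,
\[
\|f\|_{L^2(\dOm)}^2\le C\|f\|_2\|f\|_{H^1},\qquad \|f\|_{L^p(\dOm)}\le C_p\|f\|_{H^1},
\]
\[
\|\nabla f\|_4^2\le C\|f\|_\infty\|f\|_{H^2},\qquad \|f\|_\infty^2\le C\|f\|_2\|f\|_{H^2}.
\]
\item[(B)] (Neumann problem, \cite[Chapter 2]{Gri}.) If $v\in H^1(\Om)$, $\Delta v\in L^2(\Om)$ and $\partial_\nu v=0$ weakly, then $\|v\|_{H^2}\le C(\|\Delta v\|_2+\|v\|_2)$.
\item[(C)] (Harmonic extension, \cite{Wid,JK}.) The Poisson kernel is bounded on $\Om_H\times\dOm$ for every $H>0$. Hence $L^1(\dOm)$-convergence of boundary data implies $C^1_{loc}(\Om)$-convergence of their harmonic extensions. Lipschitz data have their harmonic extension in $W^{1,4}(\Om)$.
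\end{itemize}

\subsection{Global Jacobian}

Following \cite{IK}, the global Jacobian of $u\in H^1(\Om;\R^2)$ is the functional
\[
\langle\jaco(u),\zeta\rangle=-\int_\Om u\times\nabla u\cdot\nabla^\perp\zeta\,dx,\qquad\zeta\in W^{1,\infty}(\Om),
\]
where $a\times b=a_1b_2-a_2b_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Such functionals are measured by
\[
\|A\|=\sup\{|\langle A,\zeta\rangle|:\ \zeta\in W^{1,\infty}(\Om),\ |\nabla\zeta|\le1\}.
\]
Integration by parts for smooth $f$, and then density, give
\begin{equation}\label{ibp}
\int_\Om\nabla f\cdot\nabla^\perp\zeta\,dx=-\int_{\dOm}f\,\partial_\tau\zeta\,d\h^1,\qquad f\in W^{1,1}(\Om).
\end{equation}
So for $\phi\in H^1(\Om)$ we have $\jaco(e^{i\phi})=-\partial_\tau\phi$ on $\dOm$, and for any $\phi_0\in BV(\dOm)$,
\begin{equation}\label{jacphase}
\|\jaco(e^{i\phi})+\partial_\tau\phi_0\|\le\|\phi-\phi_0\|_{L^1(\dOm)}.
\end{equation}

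\subsection{Main results}

The statements below are those of \cite{IK} and carry the same numbers. The one exception is Theorem \ref{thm:second} iii), which needs a correction. We begin with the stability of $\jaco$, for which $\Om$ need not be simply connected.

\begin{thm}\label{thm:stab}
Let $u,v\in H^1(\Om;\R^2)$ with $|v|\le1$, and put $t=\|u-v\|_2(\|\nabla u\|_2+\|\nabla v\|_2)$. Then $\|\jaco(u)-\jaco(v)\|\le t+C\sqrt t$, with $C$ depending only on $\Om$.
\end{thm}

A \emph{configuration} $\{(a_j,d_j)\}$ consists of distinct points $a_1,\dots,a_N\in\dOm$ and multiplicities $d_j\in\ZZ\setminus\{0\}$ with $\sum_jd_j=2$. We associate with it
\[
D=\sum_{j=1}^N|d_j|,\qquad J=-\ka\,\h^1\llcorner\dOm+\pi\sum_{j=1}^Nd_j\delta_{a_j}.
\]
A \emph{lifting} of the configuration is a function $\phi_0\in BV(\dOm)$ with $e^{i\phi_0}\in\{\pm\tau\}$ a.e.\ and $\partial_\tau\phi_0=-J$. It exists because $\int_{\dOm}\ka\,d\h^1=2\pi$, and it is unique up to a constant in $\pi\ZZ$. We write $\phi_*$ for its harmonic extension.

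\begin{thm}\label{thm:first}
Assume \eqref{regime} and let $u_\eps\in H^1(\Om;\R^2)$ satisfy $\eee(u_\eps)\le C|\log\eps|$.
\begin{itemize}
\item[i)] {\bf Compactness.} There are a subsequence, a configuration and a lifting $\phi_0$ of it such that $\|\jaco(u_\eps)-J\|\to0$ and $u_\eps\to e^{i\phi_0}$ in $L^p(\dOm)$ for all $p\in[1,\infty)$.
\item[ii)] {\bf First order lower bound.} If $\|\jaco(u_\eps)-J\|\to0$ for a configuration $\{(a_j,d_j)\}$, then $\liminf_{\eps\to0}\eee(u_\eps)/|\log\eps|\ge\pi D$.
\end{itemize}
\end{thm}

The next term of the expansion involves a renormalised energy in the sense of Bethuel-Brezis-H\'elein \cite{BBH}.

\begin{df}\label{df:W}
For a configuration with all $d_j\in\{\pm1\}$, set
\[
W_\Om(\{(a_j,d_j)\})=\lim_{\rho\to0}\Big(\int_{\Om\setminus\bigcup_jB_\rho(a_j)}|\nabla\phi_*|^2\,dx-\pi N\log\frac1\rho\Big).
\]
We also set $\gamma_0=\pi\log\frac e{4\pi}$.
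\end{df}

\begin{thm}\label{thm:second}
Assume \eqref{regime}. Let $\|\jaco(u_\eps)-J\|\to0$ for a configuration $\{(a_j,d_j)\}$, and suppose that
\begin{equation}\label{sharp}
\limsup_{\eps\to0}\big(\eee(u_\eps)-\pi D|\log\eps|\big)<\infty.
\end{equation}
\begin{itemize}
\item[i)] {\bf Multiplicities and second order lower bound.} All $d_j$ equal $\pm1$, and
\[
\liminf_{\eps\to0}\big(\eee(u_\eps)-\pi N|\log\eps|\big)\ge W_\Om(\{(a_j,d_j)\})+N\gamma_0.
\]
\item[ii)] {\bf Penalty terms.} We have $\displaystyle\frac1{\eta^2}\int_\Om(1-|u_\eps|^2)^2\,dx+\frac1{2\pi\eps}\int_{\dOm}(u_\eps\cdot\nu)^2\,d\h^1\le C$.
\item[iii)] {\bf Local lower bound.} There are points $a_j^\eps\in\dOm$ with $a_j^\eps\to a_j$, and constants $\rho_0,\eps_0,C>0$, such that for all $\eps<\eps_0$, $\rho<\rho_0$ and all $j$,
\begin{equation}\label{moving}
\int_{\Om\cap B_\rho(a_j^\eps)}|\nabla u_\eps|^2\,dx\ge\pi\log\frac\rho\eps-C.
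\end{equation}
Consequently, whenever $\eps<\eps_0$ and $2\max_j|a_j^\eps-a_j|\le\rho<\rho_0$,
\begin{equation}\label{fixed}
\int_{\Om\cap\bigcup_jB_\rho(a_j)}|\nabla u_\eps|^2\,dx\ge\pi N\log\frac\rho\eps-C.
\end{equation}
\item[iv)] {\bf Compactness in $\Om$.} The maps $u_\eps$ are bounded in $W^{1,q}(\Om;\R^2)$ for all $q\in[1,2)$. A subsequence converges in every $L^p(\Om)$, $p<\infty$, to $e^{i\hat\phi_0}$. Here $\hat\phi_0\in W^{1,q}(\Om)$ for all $q<2$, and its trace is the lifting $\phi_0$ of Theorem \ref{thm:first} i) for that subsequence.
\end{itemize}
\end{thm}

\begin{rem}
In \cite[Theorem 1.4 iii)]{IK}, inequality \eqref{fixed} is stated for all $\eps<\eps_0$ and all $\rho<\rho_0$. In that form it is false, because the vortices of $u_\eps$ may approach the points $a_j$ slowly; see Remark \ref{rem:counter}. Our version keeps the full range of $(\eps,\rho)$ in \eqref{moving}. It also gives \eqref{fixed} for each fixed $\rho<\rho_0$ and all $\eps<\eps_0(\rho)$, with $C$ independent of $\rho$.
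\end{rem}

Both lower bounds are attained.

\begin{thm}\label{thm:upper}
For every configuration and every lifting $\phi_0$ of it there are maps $u_\eps\in H^1(\Om;\Ss^1)$, $\eps\in(0,\frac12)$, such that $\|\jaco(u_\eps)-J\|\to0$, $u_\eps\to e^{i\phi_*}$ in $L^p(\Om)$ and in $L^p(\dOm)$ for all $p<\infty$, and $\eee(u_\eps)/|\log\eps|\to\pi D$. If all $d_j$ equal $\pm1$, they can be chosen so that
\[
\eee(u_\eps)-\pi N|\log\eps|\to W_\Om(\{(a_j,d_j)\})+N\gamma_0.
\]
\end{thm}

\section{Stability estimate. Proof of Theorem \ref{thm:stab}}

The two algebraic identities below, and the distinction of two cases, come from \cite{IK}. The trace inequality replaces the co-area argument used there.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Put $A=\|u-v\|_2$ and $B=\|\nabla u\|_2+\|\nabla v\|_2$, so that $t=AB$. We have
\begin{align*}
u\times\nabla u-v\times\nabla v&=(u-v)\times\nabla u+v\times\nabla(u-v)\\
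&=(u-v)\times(\nabla u+\nabla v)+\nabla(v\times u).
\end{align*}
If $B\le A$, the first line gives $\|\jaco(u)-\jaco(v)\|\le AB+CB\le t+C\sqrt t$. If $A\le B$, we use the second line, \eqref{ibp}, the bound $|v\times u|\le|u-v|$ and (A):
\[
\|\jaco(u)-\jaco(v)\|\le AB+\|u-v\|_{L^1(\dOm)}\le AB+C\sqrt{A(A+B)}\le t+C\sqrt t.\qedhere
\]
\end{proof}

\section{Reduction to $\Ss^1$-valued maps}

Smoothing a map and projecting it onto the target goes back to Schoen-Uhlenbeck \cite{SU}. In Ginzburg-Landau theory, Almeida-Bethuel \cite{AB} regularise by a nonlinear minimisation with an $L^2$ penalty. Our regularisation is linear, and its parameter is selected by averaging, in the spirit of Struwe's monotonicity trick \cite{St88}.

\begin{pro}\label{pro:approx}
Assume \eqref{regime} and $\eee(u_\eps)\le C|\log\eps|$. For small $\eps$ there is $\phi_\eps\in H^1(\Om;\R)$ such that $U_\eps=e^{i\phi_\eps}$ satisfies
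\begin{equation}\label{close}
\|u_\eps-U_\eps\|_2+\|u_\eps-U_\eps\|_{L^p(\dOm)}=o(\eps)\qquad\text{for every }p<\infty,
\end{equation}
and, uniformly over Lipschitz functions $\chi:\Om\to[0,1]$ with $|\nabla\chi|\le2/\eps$,
\begin{equation}\label{cutoff}
\int_\Om\chi|\nabla\phi_\eps|^2\,dx\le\int_\Om\chi|\nabla u_\eps|^2\,dx+o(1).
\end{equation}
\end{pro}

\begin{proof}
We omit the index $\eps$. By \eqref{regime}, $\mu:=\eee(u)/|\log\eta|\to0$, and $\eta^c=o(\eps^2)$ for every $c>0$. The truncation $\bar u=u/\max(1,|u|)$ satisfies $|\nabla\bar u|\le|\nabla u|$, and both $|u-\bar u|$ and $1-|\bar u|^2$ are at most $|1-|u|^2|$.

\step{1}{Choice of the scale.} For $t>0$ let $v_t\in H^1(\Om;\R^2)$ solve
\begin{equation}\label{resolvent}
v_t-t\Delta v_t=\bar u\quad\text{in }\Om,\qquad\partial_\nu v_t=0\quad\text{on }\dOm.
\end{equation}
Testing with $(v_t\cdot e-1)_+\,e$ for $e\in\Ss^1$ shows that $|v_t|\le1$. Let $c_n$ be the coefficients of $\bar u$ in an orthonormal basis of Neumann eigenfunctions, with eigenvalues $\lambda_n$. Then $v_t$ has coefficients $c_n/(1+t\lambda_n)$. Hence $\|\nabla v_t\|_2\le\|\nabla\bar u\|_2$ and
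\[
\int_0^\infty\frac{\|\bar u-v_t\|_2^2}t\,\frac{dt}t=\sum_n|c_n|^2\int_0^\infty\frac{\lambda_n^2\,dt}{(1+t\lambda_n)^2}=\|\nabla\bar u\|_2^2\le\mu|\log\eta|.
\]
The interval $(\eta^{3/2},\eta^{1/2})$ has measure $|\log\eta|$ for $dt/t$. It therefore contains a $t$ for which $v=v_t$ satisfies the first of the two bounds
\begin{equation}\label{scale}
\|\bar u-v\|_2^2\le t\mu,\qquad\|1-|u|^2\|_2^2\le\eta^2|\log\eta|\,\mu\le t\mu.
\end{equation}
The second follows from the definition of $\mu$ and from $t>\eta^{3/2}$.

\step{2}{The modulus of $v$.} Let $f=1-|v|^2$. Since $0\le f\le1-|\bar u|^2+2|\bar u-v|$, we have $\|f\|_2\le3\sqrt{t\mu}$. By \eqref{resolvent} and \eqref{scale}, $\|\Delta v\|_2\le\sqrt{\mu/t}$. Now (B), (A), $|v|\le1$ and $|\nabla^2f|\le2|\nabla v|^2+2|\nabla^2v|$ yield
\[
\|v\|_{H^2}+\|\nabla v\|_4^2+\|f\|_{H^2}\le C\big(1+\sqrt{\mu/t}\big).
\]
Multiplying by the bound on $\|f\|_2$ and using (A) again, we find
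\begin{equation}\label{modulus}
\|f\|_\infty^2+\int_\Om f|\nabla v|^2\,dx\le C\big(\sqrt{t\mu}+\mu\big)\to0.
\end{equation}
For small $\eps$ we thus have $f\le\frac12$. As $v$ is continuous on the simply connected set $\overline\Om$, we can write $v=|v|e^{i\phi}$ with $\phi\in H^1(\Om)$, and
\begin{equation}\label{phase}
|\nabla\phi|^2\le\frac{|\nabla v|^2}{1-f}\le|\nabla v|^2+2f|\nabla v|^2.
\end{equation}

\step{3}{Proof of the estimates.} Testing \eqref{resolvent} with $\chi(\bar u-v)$ gives
\[
\int_\Om\nabla v\cdot\nabla\big(\chi(\bar u-v)\big)\,dx=\frac1t\int_\Om\chi|\bar u-v|^2\,dx\ge0.
\]
Therefore
\[
\int_\Om\chi\big(|\nabla\bar u|^2-|\nabla v|^2\big)dx\ge2\int_\Om\chi\nabla v\cdot\nabla(\bar u-v)\,dx\ge-\frac4\eps\|\nabla v\|_2\|\bar u-v\|_2.
\]
The right side is $O(\eps^{-1}|\log\eps|^{1/2}\eta^{1/4})=o(1)$. With \eqref{modulus} and \eqref{phase}, this proves \eqref{cutoff}.

Next, $|u-U|\le|u-\bar u|+|\bar u-v|+f$, so $\|u-U\|_2\le5\sqrt{t\mu}\le\eta^{1/4}$. Also $\|u-U\|_{H^1}\le C|\log\eps|^{1/2}$. By (A), the trace of $u-U$ is $O(\eta^{1/8}|\log\eps|^{1/4})$ in $L^2(\dOm)$ and $O(|\log\eps|^{1/2})$ in $L^{2p}(\dOm)$. H\"older's inequality then gives \eqref{close}.
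\end{proof}

\section{The $\Gamma$-expansion for $\Ss^1$-valued maps}

Let $\xi:\R\to\dOm$ be the $L$-periodic arc length parametrisation with $\xi'=\tau=e^{ig}$. The function $g:\R\to\R$ is Lipschitz, with $g'=\ka$ and $g(s+L)=g(s)+2\pi$. We use the normal coordinates
\[
X(s,y)=\xi(s)+iye^{ig(s)},\qquad\partial_sX=(1-\ka y)e^{ig},\qquad\partial_yX=ie^{ig}.
\]
Fix $y_0\le\frac1{16}$ so small that $\|\ka\|_\infty\sqrt{y_0}\le1$, that $X$ is bi-Lipschitz from $(\R/L\ZZ)\times[0,y_0]$ onto $\overline\Om\setminus\Om_{y_0}$, and that $\dist(X(s,y),\dOm)=y$ there.

{\bf Throughout this section $\beta=2\pi\eps$, and to a function $\phi$ we attach the relative phase}
\[
\psi(s,y)=\phi(X(s,y))-g(s),\qquad\text{so that}\quad\psi(s+L,y)=\psi(s,y)-2\pi.
\]
The functions $\psi_\eps,\psi_*,\psi_0$ correspond to $\phi_\eps,\phi_*,\phi_0$ in the same way. For an interval $I$ we set
\[
P(y;I)=\frac1{y+\beta}\int_I\sin^2\psi(s,y)\,ds,\qquad P(y)=P(y;(0,L)),
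\]
and we write $P_\eps$ when $\phi=\phi_\eps$. Since $e^{i\phi}\cdot\nu=-\sin\psi$ on $\dOm$,
\[
\eee(e^{i\phi})=\int_\Om|\nabla\phi|^2\,dx+P(0)=:\Ge(\phi).
\]
If $\phi_0$ is a lifting of a configuration and $a_j=\xi(s_j)$, then $\psi_0$ is a step function with values in $\pi\ZZ$ that jumps by $-\pi d_j$ at $s_j$. We always divide one period into disjoint open intervals $I_1,\dots,I_N$ with $s_j\in I_j$.

\begin{thm}\label{thm:G}
{\bf 1. Compactness.} If $\Ge(\phi_\eps)\le C|\log\eps|$, there are integers $z_\eps$ such that a subsequence of $\phi_\eps-2\pi z_\eps$ converges in $L^1(\dOm)$ to a lifting of a configuration.

\smallskip\noindent
{\bf 2. Lower bound.} Let $\phi_\eps\to\phi_0$ in $L^1(\dOm)$, where $\phi_0$ is a lifting of $\{(a_j,d_j)\}$. Then
\[
\liminf_{\eps\to0}\big(\Ge(\phi_\eps)-\pi D|\log\eps|\big)\ge
\begin{cases}W_\Om(\{(a_j,d_j)\})+N\gamma_0&\text{if all }|d_j|=1,\\+\infty&\text{otherwise.}\end{cases}
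\]
{\bf 3. Localisation.} If moreover $\Ge(\phi_\eps)\le\pi D|\log\eps|+C$, then $P_\eps(0)\le C$, and \eqref{moving} holds with $\phi_\eps$ in place of $u_\eps$.

\smallskip\noindent
{\bf 4. Upper bound.} For any lifting $\phi_0$ there are $\phi_\eps\in H^1(\Om)$ with $\phi_\eps\to\phi_0$ in $L^1(\dOm)$, $\phi_\eps\to\phi_*$ in $L^1(\Om)$ and $\Ge(\phi_\eps)/|\log\eps|\to\pi D$. If all $|d_j|=1$, they satisfy $\Ge(\phi_\eps)-\pi N|\log\eps|\to W_\Om(\{(a_j,d_j)\})+N\gamma_0$.
\end{thm}

The proof is given at the end of the section. We first integrate the identity \eqref{key}, which is checked by expanding the squares and using $\sin^4+\sin^2\cos^2=\sin^2$. Put
\[
F(t)=t-\sin t\cos t,\qquad F'(t)=2\sin^2t,\qquad V(y)=\int_I|\partial_sF(\psi(s,y))|\,ds.
\]

\begin{lem}\label{lem:cal}
Let $I$ be a bounded interval and $\psi\in H^1(I\times(0,H))$. Let $w:[0,H]\to[0,1]$ be absolutely continuous and nonincreasing, with $w(0)=1$. Then
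\[
\int_0^H\!\!\int_Iw|\nabla\psi|^2\,ds\,dy+P(0;I)\ge\int_0^H\frac{w(y)V(y)}{y+\beta}\,dy+w(H)P(H;I).
\]
\end{lem}

\begin{proof}
Drop the squares in \eqref{key}, multiply by $w$ and integrate. As $w'\le0$, the last term contributes
\[
\int_0^Hw\,\partial_yP(y;I)\,dy\ge w(H)P(H;I)-P(0;I).\qedhere
\]
\end{proof}

Two elementary estimates connect this lemma with $\Ge$. The first concerns the change of variables. We have
\[
|\nabla\phi|^2\,dx=\Big(\frac{(\partial_s\psi+\ka)^2}{1-\ka y}+(1-\ka y)(\partial_y\psi)^2\Big)ds\,dy.
\]
Since $|\ka|y\le\sqrt y$ and $(\partial_s\psi+\ka)^2\ge(1-\sqrt y)(\partial_s\psi)^2-\ka^2/\sqrt y$, it follows for $|I|\le L$ and $H\le y_0$ that
\begin{equation}\label{metric}
\int_{X(I\times(0,H))}|\nabla\phi|^2\,dx\ge\int_0^H\!\!\int_I(1-2\sqrt y)|\nabla\psi|^2\,ds\,dy-C\sqrt H.
\end{equation}

The second compares $F(\psi)$ with the rounded trace. Let $k(s)=\lfloor\psi(s,0)/\pi+\frac12\rfloor$, so that
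\begin{equation}\label{round}
|\psi(s,0)-\pi k(s)|\le\frac\pi2|\sin\psi(s,0)|.
\end{equation}
For $n\in\ZZ$ we have $F(\pi n)=\pi n$ and $F'(t)\le2|t-\pi n|$, hence $|F(t)-\pi n|\le|t-\pi n|^2$. By \eqref{round} and the Cauchy-Schwarz inequality, $r(s,y):=|F(\psi(s,y))-\pi k(s)|$ satisfies
\[
r(s,y)\le5\sin^2\psi(s,0)+2|\psi(s,y)-\psi(s,0)|^2\le5\sin^2\psi(s,0)+4\sqrt y\int_0^y\sqrt t\,|\partial_y\psi(s,t)|^2\,dt.
\]
Thus, for $y\le H$,
\begin{equation}\label{error}
\int_Ir(s,y)\,ds\le5\beta P(0;I)+4\sqrt y\,S,\qquad S:=\int_0^H\!\!\int_I\sqrt t\,|\nabla\psi(s,t)|^2\,ds\,dt.
\end{equation}

These facts give a lower bound in any box over which the trace changes its level. The weight $w$ is chosen to leave a multiple of $S$ unused, and this multiple absorbs the error \eqref{error}.

\begin{lem}\label{lem:box}
Let $\phi\in H^1(\Om)$, $|I|\le L$, $0<\ell\le1$ and $m\ge1$. Suppose that there are sets $A_\pm\subset I$ with $|A_\pm|\ge\ell$ and $k(s)-k(s')\ge m$ for all $s\in A_+$, $s'\in A_-$. Then for $0<H\le\min(y_0,\ell/64)$,
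\begin{multline*}
\int_{X(I\times(0,H))}|\nabla\phi|^2\,dx+\Big(1+\frac{5\beta}\ell\log\Big(1+\frac H\beta\Big)\Big)P(0;I)\\
\ge\pi m\log\frac H\beta+\big(1-3\sqrt{H/\ell}\big)P(H;I)-Cm\sqrt{H/\ell},
\end{multline*}
where $C$ depends only on $\Om$.
\end{lem}

\begin{proof}
For a.e.\ $y$ we have $V(y)\ge\pi m-r(s,y)-r(s',y)$ for $s\in A_+$ and $s'\in A_-$. Averaging over these two disjoint sets and using \eqref{error}, we get
\[
V(y)\ge\pi m-\frac1\ell\big(5\beta P(0;I)+4\sqrt y\,S\big).
\]
Take $w(y)=1-3\sqrt{y/\ell}\in[\frac58,1]$. Then
\[
\int_0^H\frac{wV}{y+\beta}\,dy\ge\pi m\Big(\log\frac H\beta-6\sqrt{H/\ell}\Big)-\frac{5\beta}\ell\log\Big(1+\frac H\beta\Big)P(0;I)-\frac{8\sqrt H}\ell S.
\]
On the other hand $1-2\sqrt y\ge w+\sqrt{y/\ell}$, so \eqref{metric} gives
\[
\int_{X(I\times(0,H))}|\nabla\phi|^2\,dx\ge\int_0^H\!\!\int_Iw|\nabla\psi|^2\,ds\,dy+\frac S{\sqrt\ell}-C\sqrt H.
\]
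Since $8\sqrt H/\ell\le1/\sqrt\ell$, the claim follows from Lemma \ref{lem:cal}.
\end{proof}

\begin{cor}\label{cor:layer}
Let $\Ge(\phi_\eps)\le C|\log\eps|$ and let $\phi_\eps\to\phi_0$ in $L^1(\dOm)$, where $\phi_0$ is a lifting of a configuration. There are $H_0,C>0$ with $C\sqrt{H_0}\le1$ such that, uniformly in $H\in(0,H_0]$,
\begin{equation}\label{layer}
\int_{\Om\setminus\Om_H}|\nabla\phi_\eps|^2\,dx+P_\eps(0)\ge\pi D\log\frac H\beta+(1-C\sqrt H)P_\eps(H)-C\sqrt H-o(1).
\end{equation}
In particular, $\Ge(\phi_\eps)\ge\pi D|\log\eps|-C$.
\end{cor}

\begin{proof}
Let $k_\eps$ be the rounded trace of $\psi_\eps$. By \eqref{round}, $\pi k_\eps\to\psi_0$ in $L^1(I_j)$. Both functions take values in $\pi\ZZ$, so they agree outside a set of measure $o(1)$. Hence Lemma \ref{lem:box} applies in each $I_j$, with $m=|d_j|$ and with $\ell$ independent of $\eps$. Sum over $j$ and note that $\beta\log(1+H/\beta)P_\eps(0)=O(\eps|\log\eps|^2)$.
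\end{proof}

In the interior region $\Om_H$ we only need the following expansion for $\phi_*$. It serves for both the lower and the upper bound. Put
\[
P_*(H)=\frac1H\int_0^L\sin^2\psi_*(s,H)\,ds.
\]

\begin{lem}\label{lem:harm}
For every configuration there is $W\in\R$ such that, as $H\to0$,
\[
\int_{\Om_H}|\nabla\phi_*|^2\,dx=\pi\sum_{j=1}^Nd_j^2\,\log\frac1{2H}+W+o(1).
\]
If all $|d_j|=1$, then $W=W_\Om(\{(a_j,d_j)\})$ and $P_*(H)\to\pi N$.
\end{lem}

\begin{proof}
\step{1}{The singular part of $\phi_*$.} Let $\theta_j$ be a continuous branch of $\arg(x-a_j)$ on $\overline\Om\setminus\{a_j\}$. It is bounded and harmonic, with $|\nabla\theta_j|=|x-a_j|^{-1}$. Along $\dOm$ it jumps by $-\pi$ at $a_j$. Elsewhere on $\dOm$ its derivative $\partial_\tau\theta_j=(x-a_j)\cdot\nu/|x-a_j|^2$ is bounded, because $\Om$ is $C^{1,1}$. So $\phi_0-\sum_jd_j\theta_j$ is Lipschitz on $\dOm$, and (C) gives $\phi_*-\sum_jd_j\theta_j\in W^{1,4}(\Om)$. Since $\nabla\theta_j\in L^{4/3}(\Om)$, we have in $Q_j=X(I_j\times(0,y_0))$
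\begin{equation}\label{regular}
\nabla(\phi_*-d_j\theta_j)\in L^4(Q_j),\qquad|\nabla\phi_*|^2-\frac{d_j^2}{|x-a_j|^2}\in L^1(Q_j).
\end{equation}
As $\h^1(\Om\cap\partial B_\rho(a_j))=\pi\rho+O(\rho^2)$, there is therefore $W\in\R$ with
\begin{equation}\label{disks}
\int_{\Om\setminus\bigcup_jB_H(a_j)}|\nabla\phi_*|^2\,dx=\pi\sum_jd_j^2\,\log\frac1H+W+o(1).
\end{equation}
If all $|d_j|=1$, this $W$ is the quantity in Definition \ref{df:W}.

\step{2}{From disks to the layer.} For small $H$, the domain in \eqref{disks} is, up to a null set, the disjoint union of $\Om_H$ and the sets $R_j=X(I_j\times(0,H))\setminus B_H(a_j)$. For $s_j+H\sigma\in I_j$ and $0\le\lambda\le1$, put
\[
Z_H(\sigma,\lambda)=e^{-ig(s_j)}\,\frac{X(s_j+H\sigma,H\lambda)-a_j}H.
\]
Then $Z_H\to\sigma+i\lambda$ as $H\to0$, and $|Z_H|\ge c|\sigma|$ for some $c>0$ because $X$ is bi-Lipschitz. Dominated convergence, with majorant $C\min(1,\sigma^{-2})$, gives
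\[
\int_{R_j}\frac{dx}{|x-a_j|^2}\to\int_{\{0<\lambda<1,\ \sigma^2+\lambda^2>1\}}\frac{d\sigma\,d\lambda}{\sigma^2+\lambda^2}=-\int_0^\pi\log\sin\theta\,d\theta=\pi\log2.
\]
By \eqref{regular}, $\int_{R_j}|\nabla\phi_*|^2\,dx\to\pi d_j^2\log2$. Subtracting this from \eqref{disks} proves the first claim.

\step{3}{The limit of $P_*$.} Let all $|d_j|=1$. For $s\in I_j\setminus\{s_j\}$ write
\[
\psi_*(s,H)=\psi_0(s)+d_j\alpha(s)+e(s),\qquad\alpha(s)=\theta_j(X(s,H))-\theta_j(X(s,0)).
\]
The remainder $e$ is the increment of $\phi_*-d_j\theta_j$ along a normal segment of length $H$. So \eqref{regular} and the Cauchy-Schwarz inequality give $\frac1H\int_{I_j}e^2\,ds\to0$. For $s=s_j+H\sigma$, the angle $\alpha$ is an argument of $Z_H(\sigma,1)/Z_H(\sigma,0)$, so $\sin^2\alpha\to(1+\sigma^2)^{-1}$. The formula for $|\nabla\theta_j|$ gives $|\alpha|\le1/(c|\sigma|)$. Hence $\frac1H\int_{I_j}\sin^2\alpha\,ds\to\pi$ by dominated convergence. Finally, $|\sin\psi_*(s,H)|$ and $|\sin\alpha(s)|$ differ by at most $|e(s)|$, because $\psi_0\in\pi\ZZ$. Summing over $j$, we obtain $P_*(H)\to\pi N$.
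\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
\step{1}{Proof of point 1.} Take $I=(0,2L)$ and $H=y_0$. By \eqref{metric}, applied in two periods, the Dirichlet integral of $\psi_\eps$ over $I\times(0,y_0)$ is $O(|\log\eps|)$. Lemma \ref{lem:cal} with $w=1$ gives
\[
\int_0^{\sqrt\beta}\frac{V(y)}{y+\beta}\,dy\le C|\log\eps|,\qquad\text{while}\qquad\int_0^{\sqrt\beta}\frac{dy}{y+\beta}\ge\frac12|\log\beta|.
\]
So there is $y_\eps\in(0,\sqrt\beta)$ with $V(y_\eps)\le C$. After subtracting a multiple of $2\pi$ from $\phi_\eps$, the functions $F(\psi_\eps(\cdot,y_\eps))$ are bounded in $BV(I)$. A subsequence converges in $L^1(I)$ to some $\psi_0\in BV(I)$.

By \eqref{error} and \eqref{round}, the functions $\pi k_\eps$ and $\psi_\eps(\cdot,0)$ have the same limit in $L^1(I)$. Thus $\psi_0$ takes values in $\pi\ZZ$ and has finitely many jumps. These add up to $-2\pi$ over a period, since $\psi_0(s+L)=\psi_0(s)-2\pi$. Hence $\psi_0+g$ defines a lifting of a configuration.

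\step{2}{Proof of point 2.} Passing to a subsequence, we may assume $\Ge(\phi_\eps)\le C|\log\eps|$. We may also replace $\phi_\eps$ by the harmonic extension of its trace, which does not increase $\Ge$. By (C), $\phi_\eps\to\phi_*$ in $C^1(\overline{\Om_H})$ for each fixed $H\in(0,H_0]$. Adding the energy in $\Om_H$ to \eqref{layer}, we find
\[
\liminf_{\eps\to0}\Big(\Ge(\phi_\eps)-\pi D\log\frac1\beta\Big)\ge\int_{\Om_H}|\nabla\phi_*|^2\,dx+\pi D\log H+(1-C\sqrt H)P_*(H)-C\sqrt H.
\]
Now let $H\to0$ and use Lemma \ref{lem:harm}. If some $|d_j|\ge2$, then $\sum_jd_j^2>D$ and the right side tends to $+\infty$. Otherwise it tends to $W_\Om+N(\pi-\pi\log2)$. As $\beta=2\pi\eps$, the constant per vortex is $\pi-\pi\log2-\pi\log2\pi=\gamma_0$.

\step{3}{Proof of point 3.} For the penalty we double $\eps$; this device of del Pino-Felmer \cite{dPF} is also used in \cite{IK}. Corollary \ref{cor:layer} with $2\eps$ in place of $\eps$ gives $\mathcal G_{2\eps}(\phi_\eps)\ge\pi D|\log\eps|-C$. Hence
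\[
\tfrac12P_\eps(0)=\Ge(\phi_\eps)-\mathcal G_{2\eps}(\phi_\eps)\le C.
\]

We choose the centres as in the rising sun lemma. By point 2, all $|d_j|=1$. Fix $j$ and let $c_j\in\frac12+\ZZ$ be the mean of the two values of $\psi_0/\pi$ in $I_j$. The functions $\omega_\eps=d_j\sign(c_j-k_\eps)$ take the values $\pm1$ and converge in $L^1(I_j)$ to $\sign(s-s_j)$. Let $s_j^\eps$ minimise $s\mapsto\int_{s_j}^s\omega_\eps$ over $\overline{I_j}$. These primitives converge uniformly to $|s-s_j|$, so $a_j^\eps:=\xi(s_j^\eps)\to a_j$.

Choose $\rho_0\le y_0$ so that $I=(s_j^\eps-\rho/2,s_j^\eps+\rho/2)\subset I_j$ for all $\rho<\rho_0$ and all small $\eps$. By minimality, $\omega_\eps$ has nonnegative integral over the right half of $I$ and nonpositive integral over the left half. So each of the sets $\{k_\eps>c_j\}$ and $\{k_\eps<c_j\}$ has measure at least $\rho/4$ in $I$.

Apply Lemma \ref{lem:box} with $m=1$, $\ell=\rho/4$ and $H=\ell/64$. The box lies in $B_\rho(a_j^\eps)$, and $\frac{5\beta}\ell\log(1+\frac H\beta)\le\frac{5H}\ell\le1$. Therefore
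\[
\int_{\Om\cap B_\rho(a_j^\eps)}|\nabla\phi_\eps|^2\,dx\ge\pi\log\frac H\beta-2P_\eps(0)-C\ge\pi\log\frac\rho\eps-C.
\]

\step{4}{Proof of point 4.} Suppose first that all $|d_j|=1$. We push $\phi_*$ outwards by the distance $\beta$. For $\beta<y_0$, define $\Theta:\Om\to\Om_\beta$ as the identity on $\Om_{y_0}$, and by
\[
\Theta(X(s,y))=X\big(s,y+\beta(1-y/y_0)\big)\qquad\text{for }0\le y\le y_0.
\]
This map is bi-Lipschitz. In the frame $(e^{ig},ie^{ig})$ its differential is diagonal, with entries $1+O(\beta)$. The functions $\phi_\eps=\phi_*\circ\Theta$ are uniformly bounded, and they converge pointwise to $\phi_*$ in $\Om$ and to $\phi_0$ on $\dOm\setminus\{a_1,\dots,a_N\}$. Since $\psi_\eps(s,0)=\psi_*(s,\beta)$, Lemma \ref{lem:harm} gives
\[
\Ge(\phi_\eps)=(1+O(\beta))\int_{\Om_\beta}|\nabla\phi_*|^2\,dx+P_*(\beta)=\pi N\log\frac1{4\pi\eps}+W_\Om+\pi N+o(1),
\]
which is the claim.

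For general multiplicities, split each jump of $\psi_0$ into $|d_j|$ jumps of size $\pi$, placed within distance $1/n$ of $s_j$. This produces uniformly bounded liftings $\phi_0^n$ with $D$ simple vortices, and $\phi_0^n\to\phi_0$ in $L^1(\dOm)$. By (C) and boundedness, their harmonic extensions converge to $\phi_*$ in $L^1(\Om)$. For each $n$, the construction above yields $\phi_\eps^n$ with $\Ge(\phi_\eps^n)/|\log\eps|\to\pi D$. Take $\phi_\eps=\phi_\eps^{n(\eps)}$ with $n(\eps)\to\infty$ sufficiently slowly.
\end{proof}

\section{The full energy. Proof of Theorems \ref{thm:first}, \ref{thm:second} and \ref{thm:upper}}

Let $\eee(u_\eps)\le C|\log\eps|$ and let $U_\eps=e^{i\phi_\eps}$ be given by Proposition \ref{pro:approx}. Since
\[
|(u_\eps\cdot\nu)^2-(U_\eps\cdot\nu)^2|\le|u_\eps-U_\eps|\,(2+|u_\eps-U_\eps|),
\]
estimate \eqref{close} shows that the anchoring energies of $u_\eps$ and $U_\eps$ differ by $o(1)$. Together with \eqref{cutoff} for $\chi=1$, and with Theorem \ref{thm:stab}, this gives
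\begin{equation}\label{transfer}
\Ge(\phi_\eps)+\frac1{\eta^2}\int_\Om(1-|u_\eps|^2)^2\,dx\le\eee(u_\eps)+o(1),\qquad\|\jaco(u_\eps)-\jaco(U_\eps)\|\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:first}]
By \eqref{transfer} and Theorem \ref{thm:G}, a subsequence of $\phi_\eps-2\pi z_\eps$ converges in $L^1(\dOm)$ to a lifting $\phi_0$. Then $U_\eps\to e^{i\phi_0}$ in every $L^p(\dOm)$ with $p<\infty$, because $|U_\eps|=1$. Point i) follows from \eqref{close}, \eqref{jacphase} and \eqref{transfer}.

Suppose now that $\|\jaco(u_\eps)-J\|\to0$ for the whole family, and fix a lifting $\phi_0$ of this configuration. Every limit obtained as above has derivative $-J$, so it differs from $\phi_0$ by a constant in $\pi\ZZ$. Hence there are integers $n_\eps$ such that, for the whole family,
\begin{equation}\label{whole}
\phi_\eps-\pi n_\eps\to\phi_0\quad\text{in }L^1(\dOm).
\end{equation}
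Subtracting $\pi n_\eps$ does not change $\Ge$. Point ii) thus follows from \eqref{transfer} and point 2 of Theorem \ref{thm:G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
By \eqref{sharp}, \eqref{transfer} and \eqref{whole}, points 2 and 3 of Theorem \ref{thm:G} apply to $\phi_\eps-\pi n_\eps$. This gives i), and the bound on the anchoring term in ii). The bulk term in ii) is bounded by \eqref{transfer}, since $\Ge(\phi_\eps)\ge\pi N|\log\eps|-C$.

In iii), inequality \eqref{moving} is trivial for $\rho<\eps$. For $\rho\ge\eps$, use \eqref{cutoff} with a cut-off $\chi$ that equals $1$ in $B_{\rho/2}(a_j^\eps)$ and vanishes outside $B_\rho(a_j^\eps)$, and apply point 3 with radius $\rho/2$. For \eqref{fixed}, we decrease $\rho_0$ so that the disks $B_{\rho_0}(a_j)$ are disjoint, and note that $B_{\rho/2}(a_j^\eps)\subset B_\rho(a_j)$.

For iv) we adapt Struwe's argument \cite{St94}, with boundary layers in place of disks. Let $\eps\le H\le H_0$. Apply \eqref{cutoff} with $\chi=1$ outside $\Om_H$ and $\chi=0$ in $\Om_{2H}$. By \eqref{layer} and $P_\eps(0)\le C$,
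\[
\int_{\Om\setminus\Om_{2H}}|\nabla u_\eps|^2\,dx+o(1)\ge\int_{\Om\setminus\Om_H}|\nabla\phi_\eps|^2\,dx\ge\pi N\log\frac H\eps-C.
\]
The Dirichlet integrals of $u_\eps$ and $\phi_\eps$ over $\Om$ are at most $\pi N|\log\eps|+C$. So $G_\eps=|\nabla u_\eps|+|\nabla\phi_\eps|$ satisfies
\[
\int_{\Om_{2H}}G_\eps^2\,dx\le C(1+|\log H|).
\]
This also holds for $H<\eps$, by the bound on the total energy, and for $H>H_0$, by monotonicity. With $d(x)=\dist(x,\dOm)$, Fubini's theorem gives for every $\alpha>0$
\[
\int_\Om d^\alpha G_\eps^2\,dx=\int_0^{\operatorname{diam}\Om}\alpha H^{\alpha-1}\int_{\Om_H}G_\eps^2\,dx\,dH\le C_\alpha.
\]
Given $q\in[1,2)$, choose $\alpha<(2-q)/q$. Then $d^{-\alpha q/(2-q)}$ is integrable, and H\"older's inequality bounds $G_\eps$ in $L^q(\Om)$. By \eqref{close} and \eqref{whole}, both $u_\eps$ and $\phi_\eps-\pi n_\eps$ are bounded in $W^{1,q}(\Om)$.

Pass to a subsequence on which $n_\eps$ has constant parity. Replacing $\phi_0$ by $\phi_0+\pi$ if necessary, we may take $n_\eps$ even. Along a further subsequence, $\phi_\eps-\pi n_\eps$ converges weakly in every $W^{1,q}(\Om)$, $q<2$, to a function $\hat\phi_0$ with trace $\phi_0$. By \eqref{close} and the compact Sobolev embedding, $u_\eps\to e^{i\hat\phi_0}$ in every $L^p(\Om)$ with $p<\infty$. Moreover $u_\eps\to e^{i\phi_0}$ in $L^p(\dOm)$, as before.
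\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For small $\eps$ take $u_\eps=e^{i\phi_\eps}$, with $\phi_\eps$ from point 4 of Theorem \ref{thm:G}; for the other values of $\eps$ take $u_\eps=1$. For small $\eps$ we have $\eee(u_\eps)=\Ge(\phi_\eps)$. The Jacobians converge by \eqref{jacphase}, and convergence in $L^1$ implies convergence in $L^p$ because $|u_\eps|=1$.
\end{proof}

\begin{rem}\label{rem:counter}
The restriction on $\rho$ in \eqref{fixed} cannot be dropped. Let $\Om$ be the unit disk, $a_{1}=1$, $a_2=-1$ and $d_1=d_2=1$. Then $\phi_*=\theta_1+\theta_2+\text{const}$. Rotate the maps $u_\eps$ just constructed by the angle $\alpha=1/|\log\eps|$:
\[
\tilde u_\eps(x)=e^{i\alpha}u_\eps(e^{-i\alpha}x).
\]
The energy is unchanged, and the phases have the same limit in $L^1(\dOm)$. So $\tilde u_\eps$ satisfies all hypotheses of Theorem \ref{thm:second} for the same configuration. Take $\rho=\sqrt\eps$. In $\Om\cap B_\rho(a_j)$ we have $|\nabla\tilde u_\eps|\le C/\alpha$, so the left side of \eqref{fixed} is $O(\eps|\log\eps|^2)$. The right side equals $\pi|\log\eps|-C$ and tends to $+\infty$.
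\end{rem}

\end{document}
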